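# A PATHWISE PROOF THAT VERTEX-REINFORCED RANDOM WALK ON ℤ LOCALIZES ON FIVE POINTS

Claude

*Autonomous unpublished manuscript*

Tarrès proved in 2004 that linearly vertex-reinforced random walk on $\mathbb Z$ almost surely ends up on five consecutive sites, and he found the growth rate of the number of visits to each of them. We give a short, self-contained proof of the full statement, including the finiteness of the range. The walk is built from exponential clocks. Once the partial sums of these clocks obey the law of large numbers with a rate, all our estimates are deterministic. No martingale, urn model or stochastic approximation is used.

**1. General introduction.** Fix $v_0\in\mathbb Z$. For a nearest-neighbor path $(X_n)_{n\ge0}$ with $X_0=v_0$, put

$$Z_n(x)=1+\sum_{i=0}^n \mathbb 1_{\{X_i=x\}}.$$

The path is a vertex-reinforced random walk (VRRW) if, on $\{X_n=x\}$,

$$\mathbb P(X_{n+1}=x\pm1\mid X_0,\dots,X_n)=\frac{Z_n(x\pm1)}{Z_n(x-1)+Z_n(x+1)}.$$

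Write $R$ for the set of visited sites and $R'$ for the set of sites visited infinitely often.

The model is due to Pemantle [4]. Pemantle and Volkov [5] showed that $R$ is a.s. finite, that $|R'|\ge5$ a.s., and that $|R'|=5$ with positive probability. Their conjecture that $|R'|=5$ a.s. was settled by Tarrès ([7], Theorem 1.4) in the following form.

THEOREM 1.1. *Almost surely, there exist $v\in\mathbb Z$, $\alpha\in(0,1)$ and $C_1,C_2\in(0,\infty)$ such that $R'=\{v-2,\dots,v+2\}$ and*

$$\frac{Z_n(v-1)}n\to\frac\alpha2,\qquad \frac{Z_n(v)}n\to\frac12,\qquad \frac{Z_n(v+1)}n\to\frac{1-\alpha}2,$$

$$\frac{Z_n(v-2)}{n^{\alpha}}\to C_1,\qquad \frac{Z_n(v+2)}{n^{1-\alpha}}\to C_2.$$

The proof in [7] excludes three unstable scenarios by a general nonconvergence theorem, which rests on a change of measure. Tarrès later gave a more concise proof [8], the shortest we know of. It introduces a monotone version of Rubin's construction [3, 6] and combines it with martingale estimates of Pólya and Friedman type, and with further martingales needed for the almost sure statement.

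We owe much to both papers. From [8] we take the construction of the walk, its monotonicity (Lemma 2.2), the idea of varying a single clock, and Proposition 2.2; see also Basdevant, Schapira and Singh ([1], Section 3). From [7] we take the sums $Y_n^\pm$, the relations in Lemma 2.1(b) and (c), the statement of Proposition 2.3, and the plan of starting from the leftmost point of $R'$. The behavior of the walk once it is confined to five sites was analyzed in [2] and [7]. Everything we use is proved below.

There are two simplifications. The main one is a new proof of Proposition 2.3, the critical case. It follows the crossings of three edges and uses only elementary inequalities, most of them up to unspecified constants. In particular, the fluctuations of two coupled walks never have to be compared. The second is that a single summation by parts replaces all the martingale estimates. It also gives a short proof that $R$ is finite.

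**2. Introduction to the ideas of the proof.**

2.1. *Notation and construction.* We write $a_n\equiv b_n$ if $a_n-b_n$ has a finite limit. Let $Z_n^\pm(x)$ be the number of jumps from $x$ to $x\pm1$ up to time $n$.

An array $\xi=(\xi_x^\pm(i))_{x\in\mathbb Z,\,i\ge1}$ of positive numbers, the *clocks*, determines a path as follows. Suppose that $X_n=x$. For each sign, let $i^\pm=Z_n^\pm(x)+1$ and set

$$w_x^\pm(i^\pm)=Z_n(x\pm1),\qquad \tau_x^\pm(i^\pm)=\sum_{l=1}^{i^\pm}\frac{\xi_x^\pm(l)}{w_x^\pm(l)}.$$

We call $\tau_x^+(i^+)$ and $\tau_x^-(i^-)$ the *pending alarms* at $x$, of *ranks* $i^\pm$ and *weights* $w^\pm_x(i^\pm)$. The smaller alarm *rings*, ties being decided in favor of $+$, and the walk jumps in the corresponding direction.

This definition is consistent. If the walk leaves $x$ in one direction, it does not visit the other neighbor before returning to $x$, so the alarm that did not ring is unchanged. Each sequence $w_x^\pm$ is increasing where it is defined, and $w_x^\pm(i)\ge i$. We put $\tau_x^\pm(0)=0$.

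Let $T_n(x)$ be the value of the last alarm that has rung at $x$ during the first $n$ jumps, or $0$ if there is none. It is nondecreasing in $n$, with limit $T_\infty(x)\in[0,\infty]$. Let

$$Y_n^\pm(x)=\sum_{i=1}^{Z_n^\pm(x)}\frac1{w_x^\pm(i)}.$$

Each arrival at $x$ adds the reciprocal of the previous value of $Z(x)$ to $Y^+(x-1)$ or to $Y^-(x+1)$. Hence

$$Y_n^+(x-1)+Y_n^-(x+1)=\sum_{j=Z_0(x)}^{Z_n(x)-1}\frac1j. \tag{1}$$

Under $\mathbb P$, the clocks are independent exponential variables of mean 1. Then $X$ is a VRRW. Indeed, condition on the path up to time $n$, with $X_n=x$, and on the alarms that have rung. The only constraint on the clocks of the two pending alarms at $x$ is that each of these alarms is at least $T_n(x)$. By lack of memory, the two excesses over $T_n(x)$ are independent exponential variables with rates $Z_n(x\pm1)$. This gives the required transition probabilities.

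Finally, let

$$K_x^\pm=\sup_{j\ge1}\ j^{-2/3}\Big|\sum_{i=1}^j(\xi_x^\pm(i)-1)\Big|.$$

We call $\xi$ *regular* if all the $K_x^\pm$ are finite. This holds a.s., by the law of the iterated logarithm.

2.2. *Sketch of the proof.* We rely on two deterministic lemmas.

LEMMA 2.1. *Let $\xi$ be regular. Fix $x$ and a sign, and let $K=K_x^\pm$.*

(a) *If $1\le i\le j$ and $\tau_x^\pm(j)$ is defined, then*

$$\Big|\tau_x^\pm(j)-\sum_{l=1}^j\frac1{w_x^\pm(l)}\Big|\le6K,\qquad \tau_x^\pm(j)-\tau_x^\pm(i-1)\le\ln\frac ji+\frac{6K+1}{i^{1/3}}.$$

(b) *We have $|T_n(x)-Y_n^\pm(x)|\le12K+1$ and $T_n(x)\equiv Y_n^\pm(x)$. If $Z_n^\pm(x)\to\infty$, then $T_n(x)-Y_n^\pm(x)$ is within $O(Z_n^\pm(x)^{-1/3})$ of its limit.*

(c) *We have $\ln Z_n(x)\equiv T_n(x-1)+T_n(x+1)$.*

By (b), if $T_\infty(x)=\infty$, then both edges at $x$ are crossed infinitely often.

LEMMA 2.2. *Let $\xi'$ be obtained from $\xi$ by strictly decreasing the single entry $\xi_y^+(1)$, and mark with a prime the objects built from $\xi'$. For all $x$ and $i$, whenever both sides are defined,*

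$$w_x'^+(i)\ge w_x^+(i),\quad w_x'^-(i)\le w_x^-(i),\quad \tau_x'^+(i)\le\tau_x^+(i),\quad \tau_x'^-(i)\ge\tau_x^-(i).$$

*Moreover, there is $\delta>0$ such that $\tau_y'^+(i)\le\tau_y^+(i)-\delta$ for every $i\ge1$ for which both sides are defined.*

From these lemmas we derive three propositions.

PROPOSITION 2.1. *Almost surely, $R$ is finite.*

PROPOSITION 2.2. *Almost surely, for every $x$, if both edges at $x$ are crossed infinitely often, then $T_\infty(x)=\infty$.*

PROPOSITION 2.3. *Almost surely, for every $x$, if $T_\infty(x)<\infty$, then $T_\infty(x+1)<\infty$ or $T_\infty(x+4)<\infty$.*

Together they confine the walk to five sites. By Proposition 2.1, $R'$ is a nonempty finite interval. Let $x$ be its leftmost point. Since $x-1$ is visited finitely often, $T_\infty(x-1)<\infty$. Lemma 2.1(c) at $x-1$ gives $T_\infty(x)<\infty$, and at $x$ it gives $T_\infty(x+1)=\infty$. Proposition 2.3 now yields $T_\infty(x+4)<\infty$, so $x+5\notin R'$ by Proposition 2.2. Thus, a.s., for some $x$,

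$$R'\subset\{x,\dots,x+4\},\qquad T_\infty(x)+T_\infty(x+4)<\infty,\qquad T_\infty(x+1)=\infty. \tag{2}$$

The following picture motivates the proof of Proposition 2.3, but is not used in it. Take $x=0$. Let $p$ and $q$ be the numbers of crossings of $\{1,2\}$ and $\{3,4\}$, divided by the number $k$ of crossings of $\{2,3\}$. In the time scale $\ln k$, while they are small, they roughly satisfy $\dot p=-pq$ and $\dot q\ge-pq$. The inequality accounts for whatever happens farther right. We must show that $\int p$ and $\int q$ do not both diverge.

Divergence of $\int p$ forces $q=O(p)$. Now push the walk to the right by shortening one clock. This reduces $p$ by a fixed factor, and thereby multiplies $q$ by at least $\exp(c\int p)$. If the pushed walk also obeyed $q=O(p)$, the original $q$ would be $O(p\exp(-c\int p))$, which is integrable. So at most one value of that clock is exceptional.

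2.3. *Outline of contents.* Section 3 proves the two lemmas and Proposition 2.1. Section 4 proves Propositions 2.2 and 2.3. Section 5 deduces Theorem 1.1 from (2). The summation by parts is in the Appendix.

**3. Preliminary results.**

3.1. *Proof of Lemma* 2.1. Part (a) follows from Lemma A.1 and from

$$\sum_{l=i}^j\frac1{w_x^\pm(l)}\le\frac1i+\ln\frac ji.$$

For (b), let $N=Z_n^\pm(x)$. Either $T_n(x)=\tau_x^\pm(N)$, or the last departure from $x$ was in the other direction and $\tau_x^\pm(N)\le T_n(x)\le\tau_x^\pm(N+1)$. So, by (a),

$$0\le T_n(x)-\tau_x^\pm(N)\le(6K+1)(N+1)^{-1/3}.$$

Also,

$$\tau_x^\pm(N)-Y_n^\pm(x)=\sum_{i\le N}\frac{\xi_x^\pm(i)-1}{w_x^\pm(i)}.$$

By Lemma A.1, this sum is bounded by $6K$, and if $N\to\infty$ it converges with error $O(N^{-1/3})$. If $N$ stays bounded, then $T_n(x)$ and $Y_n^\pm(x)$ are bounded and monotone, so both converge. This proves (b).

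Part (c) follows from (b) and (1). □

3.2. *Proof of Lemma* 2.2. The inequalities for the weights up to rank $i$ imply those for the alarms up to rank $i$. They also give the last assertion, with $\delta=(\xi_y^+(1)-\xi_y'^+(1))/w_y^+(1)$. We prove the inequality for a weight by induction on the time at which $X$ first sets that weight.

Consider $w_x^+(i)$. When it is set, the number of past jumps from $x+1$ to $x$ is $j=i-1+\mathbb 1_{\{v_0>x\}}$, for either walk. If $j=0$, both weights equal 1. Otherwise, counting departures from $x+1$ gives $w_x^+(i)=j+r$, where $r$ is the rank of the right alarm pending at $x+1$ at the $j$th left departure from that site. Likewise $w_x'^+(i)=j+r'$. If $r'<r$, then

$$\tau_{x+1}^+(r')\le\tau_{x+1}^-(j)\qquad\text{and}\qquad\tau_{x+1}'^-(j)<\tau_{x+1}'^+(r').$$

The walk $X$ set its two alarms here before it set $w_x^+(i)$, so these inequalities contradict the induction hypothesis. Hence $r'\ge r$.

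In the same way, either $w_x^-(i)=w_x'^-(i)=1$, or $w_x^-(i)=j+r$ and $w_x'^-(i)=j+r'$. Now $r$ and $r'$ are the ranks of the left alarms pending at $x-1$ at the $j$th right departure from that site. If $r'>r$, then $\tau_{x-1}^+(j)\le\tau_{x-1}^-(r)$ and $\tau_{x-1}'^-(r)<\tau_{x-1}'^+(j)$, which again contradicts the induction hypothesis. □

3.3. *Proof of Proposition* 2.1. Let $E$ be the event that

$$\max(K_1^+,K_2^+,K_3^+,K_3^-)\le K,\qquad 1\le\xi_1^-(1)\le2,\qquad \sum_{l=1}^i\frac{\xi_2^-(l)}l\ge\ln i+L\quad\text{for all }i\ge1.$$

The three conditions are independent. Fix $K$ so that the first has positive probability. The third has positive probability for every $L$: by Lemma A.1, $\sum_{l=2}^i\xi_2^-(l)/l-\ln i$ is a.s. bounded below, and $\xi_2^-(1)$ is independent of it and unbounded. So $\mathbb P(E)>0$.

We claim that, for $L$ large enough, a walk started at any $v_0\ge3$ never visits $0$ on $E$. This suffices. The event $E$ involves only the clocks at $1,2,3$, so its translates by negative multiples of 3 are independent, and a.s. infinitely many of them occur. Hence $R$ is a.s. bounded below, and by symmetry of the law it is bounded above.

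To prove the claim, suppose that the first visit to $0$ is at time $n+1$, and consider only times $m\le n$. The positive constants $c,C,C'$ below depend only on $K$. We have $T_m(1)\le\tau_1^-(1)=\xi_1^-(1)\le2$. So (1) and Lemma 2.1(b) give

$$\ln Z_m(2)\le T_m(3)+C\le\ln(Z_m^+(3)+1)+C',$$

that is, $Z_m^+(3)+1\ge cZ_m(2)$.

Suppose that $X_m=2$ and that the pending right alarm has rank $j$. Then $Z_m^-(3)=j\le Z_m(2)$, and so

$$w_2^+(j)=1+Z_m^+(3)+Z_m^-(3)\ge(1+c)j.$$

The same bound holds for the lower ranks. By Lemma 2.1(a), $\tau_2^+(j)\le(1+c)^{-1}\ln j+C$.

Now consider the $i$th jump from $2$ to $1$, and let $j$ be the rank of the right alarm then pending at $2$. Since $0$ has not been visited, $w_2^-(l)=l$ for $l\le i$. Therefore

$$\ln i+L\le\tau_2^-(i)\le\tau_2^+(j)\le(1+c)^{-1}\ln j+C.$$

If $L\ge C$, the weight set on arrival at $1$ thus satisfies $w_1^+(i)\ge j\ge e^{L-C}i^{1+c}$. By Lemma A.1 with $w(l)=l^{1+c}$, every right alarm set at $1$ by time $n$ is at most

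$$e^{C-L}\sum_{l\ge1}\xi_1^+(l)\,l^{-1-c}\le C'e^{-L}.$$

For large $L$ this is less than $1\le\tau_1^-(1)$. The walk then jumps to the right at time $n$, a contradiction. □

**4. Exclusion of the unstable situations.** Both remaining propositions use the following consequence of Fubini's theorem. An event has probability zero if, for some fixed $y$, it contains no two distinct regular arrays that differ only in the entry $\xi_y^+(1)$.

4.1. *Proof of Proposition* 2.2. Suppose that $T_\infty(x)<\infty$ and that both edges at $x$ are crossed infinitely often. Then $\tau_x^+(i)$ and $\tau_x^-(i)$ both tend to $T_\infty(x)$. If this also held for an array $\xi'$ obtained by decreasing $\xi_x^+(1)$, Lemma 2.2 would give both $T_\infty'(x)\le T_\infty(x)-\delta$ and $T_\infty'(x)\ge T_\infty(x)$. So the event has probability zero. □

4.2. *An a priori bound.* Since $v_0$ is arbitrary, Proposition 2.3 amounts to $\mathbb P(A)=0$, where

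$$A=\{T_\infty(0)<\infty,\ T_\infty(1)=T_\infty(4)=\infty\}.$$

In the rest of this section, the positive constants $c,C$ and the terms $O(1)$ may depend on the arrays, but not on the indices $k$ and $l$.

Fix a regular array in $A$. The sites $1$ and $4$ are visited infinitely often, so all alarms at $2$ and $3$ are defined. Let

$$s_k=\tau_2^+(k),\qquad t_k=\tau_3^-(k).$$

Let $P_k$ be the rank of the left alarm pending at $2$ at the $k$th jump from $2$ to $3$. Let $Q_k$ be the rank of the right alarm pending at $3$ at the $k$th jump from $3$ to $2$. Both sequences are nondecreasing and tend to infinity, and

$$\tau_2^-(P_k-1)\le s_k\le\tau_2^-(P_k),\qquad \tau_3^+(Q_k-1)\le t_k\le\tau_3^+(Q_k). \tag{3}$$

Just after the $k$th jump from $2$ to $3$ we have $Z(2)=k+P_k$. Just after the $k$th jump from $3$ to $2$ we have $Z(3)=k+Q_k$. Hence

$$w_3^-(k+\mathbb 1_{\{v_0\ge3\}})=k+P_k,\qquad w_2^+(k+\mathbb 1_{\{v_0\le2\}})=k+Q_k. \tag{4}$$

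Put $p_k=P_k/k$, $q_k=Q_k/k$ and

$$f_k=\frac1k-\frac1{k+P_k}=\frac{p_k}{k(1+p_k)},\qquad g_k=\frac1k-\frac1{k+Q_k}=\frac{q_k}{k(1+q_k)}.$$

Let $F_k=f_1+\dots+f_k$ and $G_k=g_1+\dots+g_k$. By (4) and Lemma 2.1(a),

$$t_k=\ln k-F_k+O(1),\qquad s_k=\ln k-G_k+O(1). \tag{5}$$

The next bound plays the role of the estimate on $Z_n(4)/Z_n(1)$ in Lemma 2.4 of [7].

LEMMA 4.1. *For a regular array in $A$, we have $F_\infty=G_\infty=\infty$, $p_k\to0$, and $q_k\le Cp_k$ for all $k$.*

PROOF. Just after the $k$th jump from $2$ to $3$, we have $T(2)=s_k$ and $Z(1)\ge P_k$. Since $T_\infty(0)<\infty$, Lemma 2.1(c) at site $1$ gives $\ln P_k\le s_k+O(1)$. Conversely, $s_k\le\ln P_k+O(1)$ by (3) and Lemma 2.1(a). So, by (5),

$$ce^{-G_k}\le p_k\le Ce^{-G_k}. \tag{6}$$

At the same moment, $T(3)$ equals $t_{k-1}$ or $t_k$. Lemma 2.1(c) at site $2$, together with (5), gives

$$T(1)=\ln(1+p_k)+F_k+O(1).$$

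As $(p_k)$ is bounded and $T_\infty(1)=\infty$, we get $F_\infty=\infty$.

In the same way, $T(4)=\ln(1+q_k)+G_k+O(1)$ just after the $k$th jump from $3$ to $2$. Since $(Q_k)$ is nondecreasing, $G_{2k}-G_k\ge q_k/(4+2q_k)$. Thus $G_\infty<\infty$ would imply $q_k\to0$, and then $T_\infty(4)<\infty$. Hence $G_\infty=\infty$, and $p_k\to0$ by (6).

Now let $l>k$. By (3) and Lemma 2.1(a),

$$t_l-t_k\le\tau_3^+(Q_l)-\tau_3^+(Q_k-1)\le\ln(Q_l/Q_k)+O(1).$$

By (5), this says that $q_l\ge cq_ke^{-(F_l-F_k)}$. By (6), $p_l\le Cp_ke^{-(G_l-G_k)}$. Therefore

$$l\,g_l\ge c\min(q_k,1)\,e^{-(F_l-F_k)},\qquad l\,f_l\le Cp_k\,e^{-(G_l-G_k)},$$

and consequently

$$\min(q_k,1)\,e^{-(F_l-F_k)}f_l\le Cp_k\,e^{-(G_l-G_k)}g_l.$$

Sum over $l>k$ and compare with $\int_0^\infty e^{-u}\,du$. On the right, $\sum_{l>k}e^{-(G_l-G_k)}g_l\le1$. On the left, $\sum_{l>k}e^{-(F_l-F_k)}f_l\ge e^{-1}$, because $f_l\le1$ and $F_\infty=\infty$. So $\min(q_k,1)\le Cp_k$. Since $p_k\to0$, this gives $q_k\le Cp_k$ for large $k$, and hence for all $k$ after increasing $C$. □

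4.3. *Proof of Proposition* 2.3. Suppose that $A$ contains two regular arrays $\xi$ and $\xi'$, where $\xi'$ is obtained by decreasing $\xi_2^+(1)$. Lemma 2.2 and (4) give

$$P_k'\le P_k,\qquad Q_k'\ge Q_k,\qquad s_k'\le s_k-\delta.$$

We first compare the two walks at site $2$. By (3), Lemma 2.2 and Lemma 2.1(a), and since $P_k'\to\infty$,

$$\delta\le s_k-s_k'\le\tau_2^-(P_k)-\tau_2^-(P_k'-1)\le\ln(p_k/p_k')+o(1).$$

As $p_k\to0$, it follows that $\limsup f_k'/f_k\le e^{-\delta}<1$. Hence, for some $\gamma>0$,

$$F_k-F_k'\ge\gamma F_k-C. \tag{7}$$

Next we compare them at site $3$. By (5), (3) and the same two lemmas,

$$F_k-F_k'+O(1)=t_k'-t_k\le\tau_3'^+(Q_k')-\tau_3'^+(Q_k-1)\le\ln(q_k'/q_k)+O(1).$$

With (7), this yields $q_k\le Ce^{-\gamma F_k}q_k'$.

Lemma 4.1, applied to $\xi'$, gives $q_k'\le Cp_k'\le Cp_k$. Since $(p_k)$ is bounded, $p_k/k\le Cf_k$. Altogether,

$$G_\infty\le\sum_{k\ge1}\frac{q_k}k\le C\sum_{k\ge1}e^{-\gamma F_k}f_k\le\frac C\gamma<\infty.$$

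This contradicts Lemma 4.1 for $\xi$. Hence $\mathbb P(A)=0$. □

**5. Proof of Theorem 1.1.** Fix a regular array for which (2) holds, and relabel the sites so that $x=0$. We prove the theorem with $v=2$.

5.1. *The three central sites.* Since $T_\infty(1)=\infty$, site $1$ belongs to $R'$. Lemma 2.1(c) at site $1$ then gives $T_\infty(2)=\infty$, so $\{1,2,3\}\subset R'$. Apart from this fact, we use only the first two statements of (2). The argument is therefore symmetric under $x\mapsto4-x$.

By Lemma 2.1(c), $\ln(Z_n(1)/Z_n(3))\equiv T_n(0)-T_n(4)$, which converges. So there is $\alpha\in(0,1)$ such that

$$\frac{Z_n(1)}{Z_n(3)}\to\frac\alpha{1-\alpha}.$$

An edge is crossed equally often in both directions, up to one crossing. Hence, up to bounded errors,

$$\begin{gathered}Z_n(0)=Z_n^+(0),\qquad Z_n(1)=Z_n^+(0)+Z_n^+(1),\qquad Z_n(2)=Z_n^+(1)+Z_n^-(3),\\ Z_n(4)=Z_n^-(4),\qquad Z_n(3)=Z_n^-(4)+Z_n^-(3),\qquad n=Z_n(0)+\dots+Z_n(4).\end{gathered} \tag{8}$$

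The series $Y_\infty^+(0)=\sum_i1/w_0^+(i)$ converges and has decreasing terms, so $i/w_0^+(i)\to0$. Thus $Z_n^+(0)=o(Z_n(1))$. Likewise $Z_n^-(4)=o(Z_n(3))$; this is trivial if $Z_n^-(4)$ is bounded. Now (8) gives

$$Z_n(2)\sim\frac n2,\qquad Z_n(1)\sim Z_n^+(1)\sim\frac{\alpha n}2,\qquad Z_n(3)\sim Z_n^-(3)\sim\frac{(1-\alpha)n}2.$$

5.2. *The two outer sites.* Since $T_\infty(-1)<\infty$, Lemma 2.1(b) and (c) give

$$\ln Z_n(0)\equiv Y_n^+(1)=\sum_{i\le Z_n^+(1)}\frac1{w_1^+(i)}. \tag{9}$$

The weight $w_1^+(i)$ is the value of $Z(2)$ just before the $i$th jump from $1$ to $2$, so $w_1^+(i)\sim i/\alpha$. Hence $Z_n(0)=n^{\alpha+o(1)}$. By symmetry, $Z_n(4)=n^{1-\alpha+o(1)}$. In particular, $R'=\{0,\dots,4\}$.

It remains to remove the $o(1)$ from these exponents. Below, $\eta>0$ may decrease from line to line. We now know that $w_0^+(i)=i^{1/\alpha+o(1)}$ and $Z_n^+(0)=n^{\alpha+o(1)}$. Therefore

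$$Y_\infty^+(0)-Y_n^+(0)=O(n^{-\eta}),$$

and the same holds for $Y^-(4)$. By Lemma 2.1(b), $Y_n^-(2)-Y_n^+(2)$ is within $O(n^{-1/3})$ of its limit. Subtracting the identities (1) at sites $1$ and $3$, we obtain

$$\frac{Z_n(1)}{Z_n(3)}=\frac\alpha{1-\alpha}+O(n^{-\eta}).$$

Since $Z_n(0)+Z_n(4)=O(n^{1-\eta})$, (8) gives $Z_n^+(1)/Z_n(2)=\alpha+O(n^{-\eta})$. Hence

$$\frac1{w_1^+(i)}=\frac\alpha i+O(i^{-1-\eta}).$$

Inserting this in (9) yields $\ln Z_n(0)\equiv\alpha\ln Z_n^+(1)\equiv\alpha\ln n$. So $Z_n(0)/n^\alpha$ has a limit $C_1\in(0,\infty)$. By symmetry, $Z_n(4)/n^{1-\alpha}$ has a limit $C_2\in(0,\infty)$. □

## APPENDIX: SUMMATION BY PARTS

The point of the following lemma is its uniformity in the weights, which may depend on the clocks in any way.

LEMMA A.1. *Let $S_j=\sum_{l=1}^j(\xi(l)-1)$, and suppose that $|S_j|\le Kj^{2/3}$ for all $j$. Let $1\le i\le j$, and let $w(i)\le\dots\le w(j)$ satisfy $w(l)\ge l$. Then*

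$$\Big|\sum_{l=i}^j\frac{\xi(l)-1}{w(l)}\Big|\le6K\,i^{-1/3}.$$

PROOF. Put $a_l=1/w(l)$ for $i\le l\le j$, and $a_{j+1}=0$. The sum equals

$$-a_iS_{i-1}+\sum_{l=i}^j(a_l-a_{l+1})S_l.$$

Since $a_l\ge a_{l+1}$, its absolute value is at most

$$Ka_i(i-1)^{2/3}+K\sum_{l=i}^j(a_l-a_{l+1})\,l^{2/3}=2Ka_i(i-1)^{2/3}+K\sum_{l=i}^ja_l\big(l^{2/3}-(l-1)^{2/3}\big).$$

Using $a_l\le1/l$ and $l^{2/3}-(l-1)^{2/3}\le l^{-1/3}$, we bound this by

$$2Ki^{-1/3}+K\sum_{l\ge i}l^{-4/3}\le6Ki^{-1/3}.\qquad\square$$
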